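\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\RE}{Re}\renewcommand{\Re}{\RE}
\DeclareMathOperator{\IM}{Im}\renewcommand{\Im}{\IM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mr}{\mathring}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{flushleft}
{\Large\textbf{A short proof of the Weyl coefficient estimates\\[2mm]
for two-dimensional canonical systems}}
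\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{4mm}

{\small\noindent\textbf{Abstract.}
Langer, Pruckner and Woracek bounded the modulus, the real part and the imaginary
part of the Weyl coefficient $q_H$ of a canonical system $y'=zJHy$ in terms of the
primitive of $H$. Their proof rests on inductive estimates for the power series of
the fundamental solution. We prove their theorem, with its constants, from Green's
identity and the Cauchy--Schwarz inequality. An argument from subordinacy theory
gives one quadratic inequality for $q_H(z)$, and all five bounds follow by
completing squares. This includes the lower bound for $\Im q_H$, which was the
hard part of the original proof.

As a complement we derive a differential identity on the imaginary axis. It yields
Reiffenstein's formula for $\Im q_H(ir)$ with the constants $1\pm\frac1{\sqrt2}$.
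}

\begin{center}\textbf{Table of contents}\end{center}
{\footnotesize
\begin{itemize}[itemsep=0pt]
\item[\ref{S1}.] Introduction\hfill p.~\pageref{S1}
\item[\ref{S2}.] Weyl discs and Green's identity\hfill p.~\pageref{S2}
\item[\ref{S3}.] Proof of the estimates\hfill p.~\pageref{S3}
\item[\ref{S4}.] Further discussion: the imaginary axis\hfill p.~\pageref{S4}
\item[\ref{S5}.] Relation to previous work\hfill p.~\pageref{S5}
\end{itemize}}

\section{Introduction}\label{S1}

The subject of this paper is the canonical system
\begin{equation}\label{sys}
  y'(t)=zJH(t)y(t),\qquad t\in[a,b).
\end{equation}
Here $-\infty<a<b\le\infty$, $z\in\C$ and
$J:=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$.
By a \emph{Hamiltonian} we mean a function $H\colon[a,b)\to\R^{2\times2}$ such that
\begin{itemize}[label=$\triangleright$,itemsep=0pt]
\item $H$ is integrable on each compact subinterval of $[a,b)$;
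\item $H(t)$ is symmetric, positive semi-definite and non-zero for almost every $t$;
\item $\int_a^b\tr H(t)\dd t=\infty$ (the limit point case).
\end{itemize}
The entries of $H$ and of its primitive are denoted by
\[
  H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},\qquad
  M(t)=\begin{pmatrix}m_1(t)&m_3(t)\\m_3(t)&m_2(t)\end{pmatrix}
  :=\int_a^tH(s)\dd s .
\]

The spectral data of \eqref{sys} are encoded in the \emph{Weyl coefficient} $q_H$,
whose definition is recalled in Section~\ref{S2}; see \cite{Rem,Rom} for the general
theory. Since $q_H$ arises from a limiting process, one would like to read off its
size directly from $H$. Results of this kind were obtained in \cite{Kas} for Krein
strings, in \cite{Ben} for Sturm--Liouville equations, in \cite{JL,KKL} for Jacobi
operators, and in \cite{HRS,Win} for canonical systems. Our purpose is to give a
short proof of the following theorem of M.~Langer, R.~Pruckner and H.~Woracek
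\cite[Theorem~1.1]{LPW}.

\begin{theorem}\label{main}
Let $H$ be a Hamiltonian for which each of $h_1,h_2$ is non-zero on a set of
positive measure. Let $0<\eta<1-\frac1{\sqrt2}$ and
$\sigma:=(1-\eta)^{-2}-1\in(0,1)$. Given $r>0$, define $\mr t(r)\in(a,b)$ by
\begin{equation}\label{scale}
  (m_1m_2)\bigl(\mr t(r)\bigr)=\frac{\eta^2}{4r^2},
\end{equation}
and put
\[
  A(r):=\sqrt{\frac{m_1(\mr t(r))}{m_2(\mr t(r))}},\qquad
  L(r):=A(r)\cdot\frac{\det M(\mr t(r))}{(m_1m_2)(\mr t(r))}.
\]
Then, for all $r>0$ and $\vartheta\in(0,\pi)$,
\begin{align}
  \biggl(\frac{1+\sigma+\frac{2}{\eta\sin\vartheta}}{1-\sigma}\biggr)^{-1}A(r)
  \le\bigl|q_H(re^{i\vartheta})\bigr|
  &\le\frac{1+\sigma+\frac{2}{\eta\sin\vartheta}}{1-\sigma}\,A(r),\label{abs}\\
  \bigl|\Re q_H(re^{i\vartheta})\bigr|
  &\le\frac{1+\sigma+\frac{1}{\eta\sin\vartheta}}{1-\sigma}\,A(r),\label{re}\\
  \frac{\frac{\eta\sin\vartheta}{2}}{1+|\cos\vartheta|}\cdot
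  \frac{1-\sigma}{1+\sigma}\,L(r)\le\Im q_H(re^{i\vartheta})
  &\le\frac{\sigma+\frac{2}{\eta\sin\vartheta}}{1-\sigma}\,A(r).\label{im}
\end{align}
\end{theorem}

\begin{remark}\label{comments}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation \eqref{scale} has exactly one solution. Indeed, $m_1$ and $m_2$ are
non-decreasing, vanish at $a$ and are positive near $b$, and their sum tends to
$\infty$. So the locally absolutely continuous function $m_1m_2$ runs from $0$ to
$\infty$. Where it is positive it increases strictly, since there
$(m_1m_2)'\ge\min\{m_1,m_2\}\tr H>0$ a.e.
\item The proof gives more than is stated. For \emph{every} $\eta>0$, and with
\begin{equation}\label{k}
  k:=\frac{2(1+\eta)^2}{\eta\sin\vartheta},
\end{equation}
we shall see that $q=q_H(re^{i\vartheta})$ satisfies
\begin{equation}\label{strong}
  \frac{A(r)}{1+k}\le|q|\le(1+k)A(r),\qquad
  |\Re q|\le\Bigl(1+\frac k2\Bigr)A(r),\qquad
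  \frac{L(r)}{k}\le\Im q\le kA(r).
\end{equation}
\item Apart from the definition of $q_H$, no result about canonical systems is
taken from the literature.
\end{enumerate}
\end{remark}

\subsection*{About the method of proof}

Let $y$ be the solution of \eqref{sys} with initial value
$\binom{1}{-q_H(z)}$, and measure functions on $(a,\mr t(|z|))$ in the
$L^2$-seminorm with weight $H$. There are three steps.
\begin{itemize}[label=$\triangleright$,itemsep=0pt]
\item Green's identity gives $\|y\|^2\le\Im q_H(z)/\Im z$.
\item Condition \eqref{scale} gives $\|y-y(a)\|\le\eta\|y\|$, so $y$ may be
replaced by the constant $y(a)$.
\item $\|y(a)\|^2$ is an explicit quadratic expression in $q_H(z)$. Hence $q_H(z)$
lies in a disc that depends only on $z$ and $M(\mr t(|z|))$.
\end{itemize}
The first two steps are the argument of S.~Jitomirskaya and Y.~Last \cite{JL} at
energy $0$, where the solutions of \eqref{sys} are constant. In the third step it
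is important to keep the mixed term of the quadratic expression, as R.~Killip,
A.~Kiselev and Y.~Last \cite{KKL} did for Jacobi matrices. Our observation is that
the resulting disc contains all of Theorem~\ref{main}. In particular, $L(r)$
appears as the remainder when the square is completed.

\medskip
Sections~\ref{S2} and \ref{S3} contain the whole proof. Section~\ref{S4} is a
complement, in which a different argument gives a finer estimate on the imaginary
axis. In Section~\ref{S5} we compare with the literature.

\section{Weyl discs and Green's identity}\label{S2}

Let $z$ belong to the open upper half-plane $\C^+$. Denote by
$W(t,z)=(w_{ij}(t,z))_{i,j=1}^2$ the transposed fundamental matrix of \eqref{sys},
so that every solution satisfies $y(t)^T=y(a)^TW(t,z)$. The \emph{Weyl disc}
$\Omega_{t,z}$ consists of the points
\begin{equation}\label{moeb}
  \frac{w_{11}(t,z)\zeta+w_{12}(t,z)}{w_{21}(t,z)\zeta+w_{22}(t,z)},
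  \qquad\zeta\in\C^+\cup\R\cup\{\infty\}.
\end{equation}
By definition, $q_H(z)$ is the point common to all $\Omega_{t,z}$, $t\in[a,b)$.
The following lemma is classical; we prove it to keep the paper self-contained.

\begin{lemma}\label{green}
Let $z\in\C^+$, and let $t\in(a,b)$ with $m_2(t)>0$. Then $q:=q_H(z)$ is finite.
If $y=\binom{y_1}{y_2}$ solves \eqref{sys} with $y(a)=\binom1{-q}$, then the function
\[
  E:=\frac{y^*Jy}{2i\Im z}=\frac{\Im(y_1\overline{y_2})}{\Im z}
\]
satisfies $E'=-y^*Hy$ and $E(t)\ge0$. Consequently,
\begin{equation}\label{energy}
  \int_a^ty^*Hy\dd s\le E(a)=\frac{\Im q}{\Im z}.
\end{equation}
\end{lemma}

\begin{proof}
For the moment allow $q=\infty$, and take $y(a)=\binom01$ in that case.
From \eqref{sys} we get $(y^*Jy)'=(\overline z-z)y^*Hy$, that is, $E'=-y^*Hy$.

Since $q\in\Omega_{t,z}$, it has the form \eqref{moeb} for some $\zeta$. As
$y(t)^T=y(a)^TW(t,z)$, this means that $\zeta y_1(t)+y_2(t)=0$, or that $y_1(t)=0$
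if $\zeta=\infty$. So $\Im(y_1\overline{y_2})(t)$ equals $|y_1(t)|^2\Im\zeta$ or $0$.
Thus $E(t)\ge0$, and $\int_a^ty^*Hy\dd s=E(a)-E(t)\le E(a)$.

If $q=\infty$, then $E(a)=0$, and hence $Hy=0$ a.e.\ on $(a,t)$. By \eqref{sys},
$y$ is then constant equal to $\binom01$ on $[a,t]$, which contradicts $m_2(t)>0$.
\end{proof}

\section{Proof of the estimates}\label{S3}

\subsection{A quadratic inequality}

\begin{proposition}\label{quad}
Let $z\in\C^+$, and let $t\in(a,b)$ with $m_2(t)>0$. Write $q:=q_H(z)$ and
$m_j:=m_j(t)$. Then
\begin{equation}\label{key}
  m_1-2m_3\Re q+m_2|q|^2
  \le\bigl(1+2|z|\sqrt{m_1m_2}\,\bigr)^2\,\frac{\Im q}{\Im z}.
\end{equation}
\end{proposition}

\begin{proof}
Let $y$ be as in Lemma~\ref{green}. We use the seminorm
$\|f\|:=\bigl(\int_a^tf^*Hf\dd s\bigr)^{1/2}$, for which the constant functions
$e_1=\binom10$ and $e_2=\binom01$ satisfy $\|e_j\|=\sqrt{m_j}$.

Equation \eqref{sys} says that $y_1'=-z\,e_2^*Hy$ and $y_2'=z\,e_1^*Hy$.
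Integrating and applying the Cauchy--Schwarz inequality we obtain, for $s\in[a,t]$,
\[
  |y_1(s)-y_1(a)|\le|z|\sqrt{m_2}\,\|y\|,\qquad
  |y_2(s)-y_2(a)|\le|z|\sqrt{m_1}\,\|y\|.
\]
Therefore
\[
  \|y-y(a)\|\le\sum_{j=1}^2\|e_j\|\max_{[a,t]}|y_j-y_j(a)|
  \le2|z|\sqrt{m_1m_2}\,\|y\|,
\]
and so $\|y(a)\|\le(1+2|z|\sqrt{m_1m_2}\,)\|y\|$. Square this inequality and use
\eqref{energy}. Since $\|y(a)\|^2=y(a)^*M(t)y(a)$ is the left-hand side of
\eqref{key}, the assertion follows.
\end{proof}

\subsection{The five bounds}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $z=re^{i\vartheta}$ and $t=\mr t(r)$ in Proposition~\ref{quad}, so that
$2r\sqrt{m_1m_2}=\eta$. Set
\[
  p:=\frac{q_H(z)}{A(r)},\qquad c:=\frac{m_3}{\sqrt{m_1m_2}},
\]
and note that $1-c^2=L(r)/A(r)\ge0$. With $k$ from \eqref{k}, division of
\eqref{key} by $m_1$ gives
\begin{equation}\label{disc}
  1-2c\Re p+|p|^2\le k\Im p,\qquad\text{i.e.}\qquad
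  |p-c|^2+(1-c^2)\le k\Im p.
\end{equation}
We use this in three ways.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Dropping $|p-c|^2$ gives $\Im p\ge(1-c^2)/k$.
\item Dropping $1-c^2$ gives $\bigl|p-c-\frac{ik}2\bigr|\le\frac k2$.
As $|c|\le1$, it follows that
\[
  |p|\le1+k,\qquad|\Re p|\le1+\frac k2,\qquad\Im p\le k.
\]
\item By \eqref{disc} we have $p\ne0$, and division by $|p|^2$ shows that
$1/\overline p=p/|p|^2$ satisfies \eqref{disc} too. Hence (2) gives $1/|p|\le1+k$.
\end{enumerate}
These are the bounds \eqref{strong}, for arbitrary $\eta>0$. If
$\eta<1-\frac1{\sqrt2}$, then
$(1+\eta)^2\le(1-\eta)^{-2}=1+\sigma\le(1-\sigma)^{-1}$, and therefore
\[
  k\le\frac1{1-\sigma}\cdot\frac{2}{\eta\sin\vartheta}.
\]
Insert this into \eqref{strong}. Since $1\le\frac{1+\sigma}{1-\sigma}$, we obtain
\eqref{abs} and \eqref{re}. Since $\sigma>0$ and
$(1+\sigma)(1+|\cos\vartheta|)\ge1$, we obtain \eqref{im}.
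\end{proof}

\section{Further discussion: the imaginary axis}\label{S4}

For $z=ir$ a single differentiation can take the place of the Cauchy--Schwarz
inequality. It gives a version of \eqref{key} with a smaller factor, which depends
on $\det M$ rather than on $m_1m_2$.

\begin{proposition}\label{axis}
Let $r>0$, and let $t\in(a,b)$ with $m_2(t)>0$. Write $q:=q_H(ir)$ and
$m_j:=m_j(t)$. Then
\begin{equation}\label{key2}
  m_1-2m_3\Re q+m_2|q|^2\le\bigl(1+2r^2\det M(t)\bigr)\frac{\Im q}{r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $y$ and $E$ be as in Lemma~\ref{green}. For $s\in[a,t]$ set
$N(s):=M(t)-M(s)$ and $D(s):=\det N(s)$. The matrices $N(s)$ are positive
semi-definite and non-increasing in $s$, so $D'\le0$ a.e. As $N$ is a symmetric
$2\times2$-matrix, we have $NJN=DJ$, and differentiation gives $HJN+NJH=-D'J$.
Using $y'=irJHy$ and $y^*Jy=2irE$ we find
\begin{equation}\label{ident}
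  (y^*Ny)'=-y^*Hy+ir\,y^*(HJN+NJH)y=E'+2r^2D'E.
\end{equation}
Integrate over $(a,t)$. Since $N(t)=0$, $E(t)\ge0$ and $E(s)\le E(a)$,
\[
  y(a)^*M(t)y(a)=E(a)-E(t)+2r^2\int_a^t(-D')E\dd s
  \le\bigl(1+2r^2\det M(t)\bigr)E(a).\qedhere
\]
\end{proof}

\noindent
This determines $\Im q_H(ir)$ up to universal constants.

\begin{corollary}\label{imq}
Assume that $\det M$ does not vanish identically, and let $r>0$. Then there is
$t\in(a,b)$ with $\det M(t)=\frac1{2r^2}$, and for such $t$
\[
  \biggl|q_H(ir)-\frac{m_3(t)}{m_2(t)}-\frac{i}{r\,m_2(t)}\biggr|
  \le\frac1{\sqrt2}\cdot\frac1{r\,m_2(t)}.
\]
In particular, $1-\frac1{\sqrt2}\le r\,m_2(t)\Im q_H(ir)\le1+\frac1{\sqrt2}$.
\end{corollary}

\begin{proof}
The smaller eigenvalue of $M(t)$ is non-decreasing and positive near $b$, while the
larger one tends to $\infty$. So the continuous function $\det M$ takes every
positive value. If $\det M(t)=\frac1{2r^2}$, then $m_2>0$. Put $w:=r(m_2q-m_3)$ and
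multiply \eqref{key2} by $r^2m_2$. This gives $|w|^2+\frac12\le2\Im w$, that is,
$|w-i|^2\le\frac12$.
\end{proof}

\begin{example}
The coefficient $2$ in \eqref{key2} cannot be lowered. For $\delta>0$ let
$H=\diag(0,1)$ on $(\delta,2\delta)$ and $H=\diag(1,0)$ on the rest of $[0,\infty)$,
and take $z=i$. On $(2\delta,\infty)$ the component $y_1$ is constant, hence zero
by \eqref{energy}. Solving \eqref{sys} backwards shows that $y(0)$ is a multiple of
$\binom{i\delta}{1+\delta^2}$, so $q=i(\delta+\delta^{-1})$. At $t=2\delta$ we have
$M(t)=\delta I$ and $\det M(t)=\delta^2$, and
\[
  \frac{m_1-2m_3\Re q+m_2|q|^2}{\Im q}
  =1+\delta^2+\frac{\delta^2}{1+\delta^2}
  =1+2\delta^2+\mathrm O(\delta^4),\qquad\delta\to0.
\]
\end{example}

\section{Relation to previous work}\label{S5}

\subsection{The power series method}

The proof in \cite[Sections~2 and 3]{LPW} develops an approach of H.~Winkler
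\cite{Win}. The centre and radius of $\Omega_{t,z}$ are expanded through the power
series of $W(t,z)$, and the coefficients are estimated entrywise by induction.
The lower bound in \eqref{im} needs a second and considerably longer induction,
which keeps track of cancellations in order to extract the factor $\det M$. That
bound is first proved for $\vartheta=\frac\pi2$ and then extended with the Herglotz
representation of $q_H$.

None of these tools is needed in Section~\ref{S3}. All angles are treated at once,
and the factor $\det M$ comes from step~(1).

\subsection{Subordinacy theory}

Comparing the solution $y$ with a solution at real energy is the idea behind the
Jitomirskaya--Last inequality \cite{JL}. S.~Hassi, C.~Remling and H.~de~Snoo
\cite{HRS} extended subordinacy theory to canonical systems. It is pointed out in
\cite[Remark~1.2\,(i)]{LPW} that \cite[Theorem~3.2]{HRS} gives another route to
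\eqref{abs}, but does not yield the lower bound in \eqref{im}. Section~\ref{S3}
shows that the method of subordinacy theory does yield this bound, provided the
term $-2m_3\Re q$ in \eqref{key} is kept.

The closest earlier argument known to us is the proof of \cite[Theorem~2.3]{KKL}.
It contains the analogue of \eqref{key} for Jacobi matrices, mixed term included,
with the Gram matrix of two solutions in the role of $M$. It is applied there, in
the study of quantum dynamics, at the scale that corresponds to
$r^2\det M(t)=1$. Proposition~\ref{quad} should thus be seen as an adaptation of
\cite{JL,KKL}; what we add is that it implies Theorem~\ref{main}.

The proof of Proposition~\ref{axis} is of a different kind, and we have not met the
identity \eqref{ident} elsewhere. At the scale just mentioned it gives the factor
$3$, where the argument of \cite{KKL} gives $4$.

\subsection{The work of J.~Reiffenstein}

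Building on \cite{LPW}, Reiffenstein \cite{Rei} determined $\Im q_H(ir)$ up to
constants independent of $H$, using a scale defined by $\det M$. The estimates of
\cite{LPW,Rei} are in turn the main input for the results on eigenvalue
distribution in \cite{LRW}. Corollary~\ref{imq} is a form of Reiffenstein's formula
with explicit constants, and its proof does not pass through Theorem~\ref{main}.

\end{document}
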